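\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\dm}{\,\mathrm d^\times}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On the Number of Sign Changes of Hecke Eigenvalues on $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the sign changes among the Hecke eigenvalues $\{A(m,1)\}_{m\le X}$ of a Hecke-Maass cusp form for $\SL_3(\Z)$. For a self-dual form their number is asymptotic to half the number of non-zero terms, and it is $\gg X/\sqrt{\log X}$. Sign patterns of every length are equidistributed once we discard the multiples of any density zero set of primes with divergent reciprocal sum. We also treat forms that are not self-dual. The real parts have a positive proportion of sign changes whenever the fourth moment over primes is bounded. Granting the stabilisation of the twisted trace formula, we prove this bound for every form by constructing its adjoint lift to $\GL_8$.
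\end{abstract}

\maketitle

\section{Introduction}

Real Hecke eigenvalues are expected to change sign as often as a sequence of coin tosses does. For classical cusp forms Matom\"aki and Radziwi{\l\l} \cite{MR1} confirmed this up to a constant factor. Their proof uses a shifted convolution estimate with no known counterpart in higher rank.

In this article $\phi$ is a Hecke-Maass cusp form for $\SL_3(\Z)$ with Fourier coefficients $A(m,n)$ and $A(1,1)=1$. We put
\[
N(X):=\#\{m\le X:\ A(m,1)\ne0\},
\]
and we let $S(X)$ be the number of sign changes in $\{\Re A(m,1)\}_{m\le X}$ after the zero terms have been deleted. When $\phi$ is self-dual the $A(m,1)$ are real. Clearly $S(X)\le N(X)$.

For self-dual forms Lau, Liu and Wu \cite{LLW} proved $S(X)\gg X^{1/3}$. J\"a\"asaari \cite[Theorem 1]{J1} obtained $S(X)\gg_\varepsilon X^{5/6-\varepsilon}$ and conjectured that $S(X)\asymp N(X)$. His method was extended to other $L$-functions by Lesesvre, Ng and Wang \cite{LNW}. Recently J\"a\"asaari \cite[Corollary 1.6, Theorem 1.8]{J2} proved the conjecture for self-dual forms, together with $N(X)\gg X(\log X)^{-8/9}$, using the work of Matom\"aki and Radziwi{\l\l} \cite{MR2}. Our first result replaces the order of magnitude by an asymptotic formula.

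\begin{theorem}\label{half}
Let $\phi$ be self-dual. Then, as $X\to\infty$,
\[
S(X)=\Big(\frac12+o(1)\Big)N(X)\qquad\text{and}\qquad N(X)\gg\frac X{\sqrt{\log X}}.
\]
\end{theorem}

The proof depends on whether the series
\begin{equation}\label{series}
\sum_{p:\ A(p,1)=0}\frac1p
\end{equation}
converges, which is not known. If it does, the asymptotic formula is a quick consequence of the two-point Elliott conjecture, proved in a recent preprint of OpenAI \cite{OAI}. If it diverges, the non-zero terms have density zero and that theorem gives no information. Our work lies in this second case, where we can treat patterns of any length. We call a sequence of signs \emph{normal} if, for every $k$, each word of length $k$ occurs in it with asymptotic frequency $2^{-k}$.

\begin{theorem}\label{patterns}
Let $\phi$ be self-dual. Let $\mathcal Q$ be a set of primes of relative density zero, possibly empty, and suppose that either $\sum_{p\in\mathcal Q}1/p$ or \eqref{series} diverges. Let $m_1<m_2<\cdots$ be the integers with no prime factor in $\mathcal Q$ and with $A(m_i,1)\ne0$. Then $\{\sgn A(m_i,1)\}_i$ is normal. The same holds if the $m_i$ are the sums of two squares with $A(m_i,1)\neq0$.
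\end{theorem}

Much less is known without self-duality. The bound recorded in \cite{J1} is $S(X)\gg_\varepsilon X^{2/23-\varepsilon}$, due to Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW}. We show that the true order of magnitude follows from the estimate
\begin{equation}\label{fourth}
\sum_{p\le x}|A(p,1)|^4\ll\frac x{\log x},
\end{equation}
which is a weak consequence of the Ramanujan-Petersson conjecture.

\begin{theorem}\label{general}
Let $\phi$ be any Hecke-Maass cusp form for $\SL_3(\Z)$ satisfying \eqref{fourth}. Then $S(X)\asymp N(X)\gg X(\log X)^{c-1}$ for some $c>0$.
\end{theorem}

\begin{theorem}\label{adjoint}
Grant the stabilisation of the ordinary and twisted trace formulae \cite{Ar1,MW}. Let $\phi$ be any Hecke-Maass cusp form for $\SL_3(\Z)$, with Satake parameters $\alpha_{1,p},\alpha_{2,p},\alpha_{3,p}$. Then $\GL_8(\mathbb A_\Q)$ has an automorphic representation whose Satake parameters at all large $p$ are $1$, $1$ and the $\alpha_{i,p}/\alpha_{j,p}$ with $i\ne j$. Consequently \eqref{fourth} and the conclusion of Theorem \ref{general} hold for every $\phi$.
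\end{theorem}

The published proofs of the stabilisation take the general (twisted) weighted fundamental lemma as an input, and to our knowledge a complete proof of that lemma has not appeared. Thus Theorem \ref{adjoint} carries the same proviso as Arthur's classification \cite{Ar2}. Our other theorems do not depend on it. The use of triality to construct the adjoint lift is due to Gan \cite{Gan}, who treated representations having a discrete series component. Our forms have no such component, and we replace that hypothesis by a positivity argument.

Theorem \ref{patterns} and the divergent case of Theorem \ref{half} come from the following general result.

\begin{theorem}\label{mult}
Let $f:\mathbb N\to\{-1,0,1\}$ be multiplicative. Suppose that $f(p)\ne0$ for $\gg x/\log x$ primes in $(x,2x]$ whenever $x$ is large, and that
\[
\sum_{f(p)=0}\frac1p=\sum_{f(p)=-1}\frac1p=\infty.
\]
Then the sequence of non-zero values of $f$ is normal.
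\end{theorem}

We briefly describe the proof. The main step, Lemma \ref{main}, concerns events determined by the values of $f$ just to the right of finitely many dilates of a point $x$. If such an event is rare, it remains rare when $x$ is conditioned to have an element of the support of $f$ just to its left. This allows us to remove a divisibility condition and pass to longer intervals, where \cite{MR2} applies. In this respect the lemma plays the role of Tao's entropy decrement argument \cite{Tao}, but it holds at every scale.

We prove the lemma by a union bound and an upper bound sieve for $K$-tuples. The sieve loses a factor of about $K$ for each of the $K$ integers, so the rare event must first be made far rarer without increasing $K$ too much. We do this along a chain of prime factors, reusing the same random samples many times, as in Nisan's pseudorandom generator \cite{Nis}. To reduce the number of events in the union bound we dilate by integers with many prime factors. Dilations of this kind also appear in \cite{OAI}.

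Two natural statements are left open. We do not prove $S(X)\gg X$, which for self-dual $\phi$ is equivalent to the convergence of \eqref{series}. The exponent $1/2$ in Theorem \ref{half} is the limit of the first four moments of $A(p,1)$, since these are also the moments of a random variable taking the values $-1,0,2$ with probabilities $\frac13,\frac12,\frac16$. Also, if \eqref{series} converges, we do not prove that the full sequence of signs is normal.

\section{Notation}

The symbols $\ll$, $\gg$, $\asymp$, $O$ and $o$ have their usual meanings. Implied constants may depend on $\phi$ or on the multiplicative function under consideration. The letters $p$ and $q$ denote primes, $x\sim X$ means $X\le x\le2X$, and $A(m):=A(m,1)$. The mean value of a periodic function $w$ on $\Z$ is $\overline w$. We write $\Omega_\cR(n)$ for the number of prime factors of $n$ in a set $\cR$, counted with multiplicity.

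For a finite set $\mathcal A\subset\mathbb N$ we put $\ell(\mathcal A):=\sum_{n\in\mathcal A}1/n$. A \emph{random element} of $\mathcal A$ always takes the value $n$ with probability $1/(n\ell(\mathcal A))$, and $\E_{n\in\mathcal A}$ is the corresponding expectation. Finally, $\mathrm d^\times x:=\mathrm dx/x$, and $|E|:=\int_E\mathrm d^\times x$ for $E\subset\mathbb R_+$.

\section{Useful results}

Call a multiplicative function $g$ \emph{admissible} if $|g(n)|\in\{0,1\}$ for all $n$, and $g(p)\ne0$ for $\gg x/\log x$ primes in $(x,2x]$ whenever $x$ is large. We set
\[
\delta_g(X):=\prod_{\substack{p\le X\\ g(p)=0}}\Big(1-\frac1p\Big),\qquad
\widehat M(g;X):=\min_{|t|\le X}\sum_{p\le X}\frac{|g(p)|-\Re(g(p)p^{-it})}p,
\]
and let $t_g$ be a point where the minimum is attained. An admissible function is non-vanishing in the sense of \cite[Definition 1.8]{MR2}. The next lemma is therefore contained in \cite[Corollary 1.2, Theorem 1.9, Corollary 1.10]{MR2} and the mean value estimate following that definition.

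\begin{lemma}\label{MR}
Let $g$ be admissible and let $X$ be large.

(i) For fixed $\xi>1$ we have $\sum_{n\le X}|g(n)|\asymp X\delta_g(X)\asymp_\xi\sum_{X<n\le\xi X}|g(n)|$.

(ii) Fix $\varepsilon>0$ and then a sufficiently large $h_0$. Put $h:=h_0\prod_{p\le X,\,g(p)=0}(1+1/p)$. For all $x\sim X$ outside a set of Lebesgue measure $\varepsilon X$ we have
\[
\bigg|\frac1h\sum_{x<n\le x+h}g(n)-\frac1h\int_x^{x+h}u^{it_g}\,\mathrm du\cdot\frac1X\sum_{X<n\le2X}g(n)n^{-it_g}\bigg|\le\varepsilon\delta_g(X).
\]
If $g$ is real, $t_g$ may be replaced by $0$. If $\widehat M(g;X)$ is large enough in terms of $\varepsilon$, the second term on the left may be omitted.
\end{lemma}

The following is a special case of \cite[Corollary 1.3]{OAI}. It is used only for the convergent case of Theorem \ref{half}.

\begin{lemma}\label{Elliott}
Let $f$ be admissible, and suppose that $\widehat M(f\overline\chi;X)\to\infty$ for every Dirichlet character $\chi$. Then $\sum_{n\le X}w(n)f(n)f(n+h)=o(X)$ for every fixed $h\ge1$ and every periodic function $w$.
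\end{lemma}

We verify such hypotheses by a standard argument.

\begin{lemma}\label{nonpret}
Let $g$ be admissible. Suppose that its non-zero values at primes are $r$-th roots of unity for some fixed $r$, and that $\sum_{g(p)\notin\{0,1\}}1/p=\infty$. Then $\widehat M(g;X)\to\infty$.
\end{lemma}

\begin{proof}
Fix a large $y$. If $|t|\le1/(r\log y)$, each $p\le y$ with $g(p)\notin\{0,1\}$ contributes $\gg_r1/p$. The total of these contributions tends to infinity with $y$.

For the other $|t|\le X$, put $X_1:=\exp((\log X)^{3/4})$. The Vinogradov-Korobov zero-free region gives $\sum_{X_1<p\le X}p^{-1-ikt}\ll_{k,r,y}1$ for every integer $k\ne0$. By Weyl's criterion, $p^{it}$ is asymptotically equidistributed for a random prime in $(X_1,X]$, uniformly in $t$. Such a prime has $g(p)\ne0$ with probability $\gg1$. Hence, with probability $\gg1$, we have $g(p)\ne0$ and $p^{it}$ is at distance $\gg_r1$ from all $r$-th roots of unity. The sum is then $\gg_r\log\log X$.
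\end{proof}

We turn to automorphic forms. Rankin-Selberg theory, Shahidi's non-vanishing theorem \cite{Sha} and the Wiener-Ikehara theorem give the prime number theorem for Rankin-Selberg $L$-functions. In particular,
\begin{equation}\label{RS}
\sum_{p\le x}|\lambda_\Pi(p)|^2\ll_\Pi\frac x{\log x}
\end{equation}
for every unitary cuspidal representation $\Pi$ of $\GL_n(\mathbb A_\Q)$. For $n\le3$ the higher prime powers are negligible \cite{RS}. Since $\phi$ is everywhere unramified, it has no non-trivial self-twist. Thus, for fixed $\xi>1$ and $d\ge1$,
\begin{equation}\label{PNT}
\sum_{\substack{x<p\le\xi x\\p\equiv1\,(d)}}|A(p)|^2\asymp_{\xi,d}\frac x{\log x},\qquad
\sum_{\substack{x<p\le\xi x\\p\equiv1\,(d)}}A(p)=o\Big(\frac x{\log x}\Big).
\end{equation}
If $\phi$ is not self-dual, the second estimate also holds with $A(p)^2$ in place of $A(p)$.

Under \eqref{fourth}, H\"older's inequality and \eqref{PNT} give
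\begin{equation}\label{first}
\sum_{\substack{x<p\le\xi x\\p\equiv1\,(d)}}|A(p)|\gg_{\xi,d}\frac x{\log x},\qquad
\#\{x<p\le\xi x:\ A(p)\ne0\}\gg_\xi\frac x{\log x}.
\end{equation}

\begin{lemma}\label{selfdual}
Let $\phi$ be self-dual. Then \eqref{fourth} holds. For every $d$ and all large $x$ there are $\gg_dx/\log x$ primes $p\equiv1\,(d)$ in $(x,2x]$ with $A(p)<0$. Moreover,
\[
\sum_{\substack{p\le X\\A(p)=0}}\frac1p\le\frac12\log\log X+O(1).
\]
\end{lemma}

\begin{proof}
The form $\phi$ is the symmetric square of a Hecke-Maass cusp form $g$ for $\SL_2(\Z)$ \cite{Ram2}. Hence $b(p):=A(p)^2-A(p)-1$ is the $p$-th coefficient of $\mathrm{Sym}^4g$. This lift is automorphic \cite{Kim}. It is cuspidal by \cite{KSh}, since otherwise one of $g$, $\mathrm{Sym}^2g$, $\mathrm{Sym}^3g$ would have a non-trivial self-twist. So \eqref{RS} gives \eqref{fourth}.

By \eqref{PNT} and \eqref{first}, the sum of $|A(p)|-A(p)$ over $p\equiv1\,(d)$ in $(x,2x]$ is $\gg_dx/\log x$. The second claim now follows from the Cauchy-Schwarz inequality.

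Put $s:=1+1/\log X$. We have $\sum_pb(p)p^{-s}=O(1)$, because $L(1,\mathrm{Sym}^4g)\ne0$ and the Satake parameters of $\mathrm{Sym}^4g$ have modulus at most $p^{7/16}$ \cite[Appendix 2]{Kim}. Also
\[
\sum_pb(p)^2p^{-s}\le\log L(s,\mathrm{Sym}^4g\times\mathrm{Sym}^4g)=\log\log X+O(1).
\]
As $A(p)=0$ implies $b(p)=-1$, the last sum in the lemma is at most $\frac14\sum_p(1-b(p))^2p^{-s}+O(1)$, which gives the claim.
\end{proof}

\section{Proofs of Theorems \ref{half} and \ref{patterns}}

We use Theorem \ref{mult}, which is proved in Section \ref{sec:mult}. Let $f(n):=\sgn A(n)$. Multiply $f$ by the indicator function of the integers free of primes in $\mathcal Q$, or by that of the sums of two squares. By Lemma \ref{selfdual} with $d=4$, the product satisfies the hypotheses of Theorem \ref{mult}. This proves Theorem \ref{patterns}.

Lemmas \ref{MR} and \ref{selfdual} give $N(X)\asymp X\delta_f(X)\gg X/\sqrt{\log X}$. Let $n_1<n_2<\cdots$ be the support of $f$. For Theorem \ref{half} it remains to show that
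\begin{equation}\label{goal}
\sum_{n_i\le X}f(n_i)f(n_{i+1})=o(N(X)).
\end{equation}
If \eqref{series} diverges, this follows from Theorem \ref{patterns} with $\mathcal Q=\emptyset$.

Suppose that \eqref{series} converges, so that $N(X)\asymp X$. For fixed $B$ and large $X$, the left side of \eqref{goal} equals
\[
\sum_{h\le B}\sum_{n\le X}f(n)f(n+h)\prod_{0<j<h}(1-|f(n+j)|)+O(X/B).
\]
The function $|f|$ agrees with a periodic function outside a set of arbitrarily small upper density. To see this, discard the multiples of $p^y$ for $p\le y$, of $p^2$ for $p>y$, and of the primes $p>y$ with $f(p)=0$, where $y$ is a large integer. For a character $\chi$ modulo $d$, Lemmas \ref{selfdual} and \ref{nonpret} show that $\widehat M(f\overline\chi;X)\to\infty$. So each inner sum is $o(X)$ by Lemma \ref{Elliott}. Letting $B\to\infty$ proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{general}}

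We may assume that $\phi$ is not self-dual. Put $f(n):=A(n)/|A(n)|$, with $f(n):=0$ if $A(n)=0$. By \eqref{first}, $f$ is admissible and $\delta:=\delta_f(X)\gg(\log X)^{c-1}$. Also $N(X)\asymp X\delta$. As in \cite{MR1}, we detect sign changes by comparing a short sum with the sum of its absolute values. Let $\varepsilon$ be small and let $h$ be as in Lemma \ref{MR}.

We first find $c_0>0$, independent of $\varepsilon$, such that
\begin{equation}\label{size}
\sum_{x<n\le x+h}(\Re f(n))^2=\frac12\sum_{x<n\le x+h}\big(|f(n)|+\Re(f(n)^2)\big)\ge c_0h\delta
\end{equation}
for all $x\sim X$ outside a set of measure $2\varepsilon X$.

Suppose that $A(p)^3$ is real for every $p$. Then the non-zero $f(p)^2$ are cube roots of unity. We have $\sum_{x<p\le2x}(|A(p)|^2-\Re(A(p)^2))\gg x/\log x$, so by \eqref{fourth} there are $\gg x/\log x$ primes in this range with $f(p)^2\notin\{0,1\}$. Now \eqref{size} follows from Lemmas \ref{nonpret} and \ref{MR}.

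Otherwise fix $p$ with $A(p)^3\notin\mathbb R$. The Hecke relation $A(p^2)=A(p)^2-\overline{A(p)}$ shows that $A(p^2)/A(p)^2\notin\mathbb R$. Hence $\zeta:=f(p^2)^2/f(p)^4$ has modulus one and $\zeta\ne1$. By \eqref{first} we can fix distinct primes $q_1,\dots,q_4\ne p$ in the support of $f$ such that
\[
b_1:=p^2q_1q_3,\qquad b_2:=q_2q_4,\qquad b_3:=pq_1q_4,\qquad b_4:=pq_2q_3
\]
are within a factor $4/3$ of each other. Let $g(n):=\omega f(n)^2n^{-it}$, where $|\omega|=1$ and $t\in\mathbb R$. If $f(m)\ne0$ and $(m,b_1b_2)=1$, then
\[
g(b_1m)g(b_2m)=\zeta g(b_3m)g(b_4m),
\]
so $1-\Re g(b_im)\gg1$ for some $i$. By Lemma \ref{MR}(i), $\gg X\delta$ such $m$ have all four $b_im$ in $(X,2X]$. Therefore
\[
\sum_{X<n\le2X}|f(n)|-\bigg|\sum_{X<n\le2X}f(n)^2n^{-it}\bigg|\gg X\delta
\]
uniformly in $t$. Applying Lemma \ref{MR}(ii) to $|f|$ and $f^2$ gives \eqref{size} again.

Next we show that
\begin{equation}\label{cancel}
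\bigg|\sum_{x<n\le x+h}\Re f(n)\bigg|\le\frac{c_0}2h\delta
\end{equation}
on a set of $x\sim X$ of measure $\gg X$, where the constant does not depend on $\varepsilon$.

Suppose that $|t_f|\le10$. By \eqref{PNT}, \eqref{first} and partial summation,
\[
\sum_{y<p\le2y}|A(p)|\big(|f(p)|-\Re(f(p)p^{-it_f})\big)\gg\frac y{\log y}
\]
for large $y$. By the Cauchy-Schwarz inequality the same bound holds without the factor $|A(p)|$. Thus $\widehat M(f;X)\gg\log\log X$, and Lemma \ref{MR} gives \eqref{cancel}.

Suppose that $|t_f|>10$. Expanding $\log u$ about $x+h/2$ shows that the main term in Lemma \ref{MR}(ii) is $\kappa(x)(x+h/2)^{it_f}\mu+o(\delta)$, where $\kappa(x)\in[-1,1]$ and $\mu\ll\delta$ is independent of $x$. The factor $(x+h/2)^{it_f}$ makes at least one full turn on $[X,2X]$. So the real part of the main term has absolute value at most $c_0\delta/4$ on a set of measure $\gg c_0X$. This gives \eqref{cancel} for small $\varepsilon$.

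For small fixed $\varepsilon$, both \eqref{size} and \eqref{cancel} hold on a set of measure $\gg X$. For such $x$ the function $\Re f$ takes both signs in $(x,x+h]$. Hence $S(3X)\gg X/h\gg X\delta$. \qed

\section{Proof of Theorem \ref{adjoint}}

We begin with the setting of \cite{Gan}. Let $G=\mathrm{PGSO}_8$ be split over $\Q$. Let $\theta$ be an automorphism of order three preserving a pinning with torus $T$, and put $\widetilde G:=G\rtimes\theta$. The elliptic endoscopic groups of $\widetilde G$ are the split groups $G_2$, $\SL_3$ and $\SO_4$. Each has maximal split torus $T_0:=T/(1-\theta)T$, and each Weyl group lies in the Weyl group $W_0$ of $G_2$. The standard eight-dimensional representation $\varrho$ of $\widehat G=\mathrm{Spin}_8(\mathbb C)$ restricts to the adjoint representation of $\widehat{\SL_3}=\mathrm{PGL}_3(\mathbb C)$.

Let $V$ be a large finite set of places containing $\infty$. Let $\mathbf c$ denote the image for $\widehat G$ of the infinitesimal character of $\phi$ and of its Satake parameters outside $V$. Write $I_{\mathbf c}$ and $S_{\mathbf c}$ for the discrete parts of the trace formula and the stable trace formula, restricted to data mapping to $\mathbf c$. The stabilisation \cite[X.8.1]{MW} states that
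\begin{equation}\label{stab}
I^{\widetilde G}_{\mathbf c}(F)=\sum_{H\in\{G_2,\SL_3,\SO_4\}}\iota_HS^H_{\mathbf c}(F^H),\qquad\iota_H>0,
\end{equation}
for matching test functions $F$ and $F^H$ at the places in $V$. Similarly, $I^H_{\mathbf c}-S^H_{\mathbf c}$ is a sum of stable terms from the proper elliptic endoscopic groups of $H$ \cite{Ar1}. The distribution $I_{\mathbf c}^H$ consists of the trace on the discrete spectrum and of terms induced from proper Levi subgroups.

Suppose that $\varrho(\mathbf c)$ does not agree at almost all primes with any automorphic representation of $\GL_8$. Then $\mathbf c$ cannot arise from an automorphic representation of any of the following groups, since for each of them the weak transfer under $\varrho$ is known.
\begin{itemize}
\item The group $G$: pull back to $\SO_8$ and apply \cite{Ar2}.
\item The group $\SO_4$: the transfer is $(\pi_1\boxtimes\pi_2)\boxplus\mathrm{Ad}\,\pi_1\boxplus1$ with $\pi_1,\pi_2$ on $\GL_2$; see \cite{GJ,Ram1}.
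\item The endoscopic group $\mathrm{PGL}_3$ of $G_2$: the transfer is $\pi\boxplus\widetilde\pi\boxplus1\boxplus1$.
\item The proper Levi subgroups of $G_2$ and $\SL_3$: these are $\GL_2$ or split tori, and only twists of symmetric powers of order at most two occur.
\item The proper elliptic endoscopic groups of $\SL_3$ and $\SO_4$: these are tori split by cyclic extensions of degree three or two, and automorphic induction \cite{AC} applies.
\end{itemize}
Hence \eqref{stab} reduces to
\begin{equation}\label{reduced}
\sum_{H\in\{G_2,\SL_3\}}\iota_H\sum_\pi m(\pi)\prod_{v\in V}\operatorname{tr}\pi_v(F_v^H)=0.
\end{equation}
Here $\pi$ runs over the discrete automorphic representations of $H$ with data mapping to $\mathbf c$, and $m(\pi)\ge1$ is the multiplicity. We show that no cancellation is possible in \eqref{reduced}.

Let $\varphi_v$ be a smooth, compactly supported, $W_0$-invariant function on the strongly regular part of $T_0(\Q_v)$. Choose $F_v$ and $F_v^H$ supported on the conjugates of $T(\Q_v)\theta$ and $T_0(\Q_v)$, with normalised orbital integrals equal to $\varphi_v$. On these sets stable conjugacy is the same as conjugacy, because the centralisers are split tori.

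The transfer factors of \cite[Chapter 4]{KS} are constant on the corresponding pairs. Indeed, the Galois action on the roots is trivial, so the $\chi$-data may be taken trivial, and then all the cocycles involved are trivial. Outside $V$ the constant is $1$ by the fundamental lemma. By the product formula, applied to a rational element of $T\theta$, we may take it to be $1$ at each $v\in V$ as well. So $F_v$ and $F_v^H$ match, up to positive constants coming from the measures.

These functions need not be $K$-finite at $\infty$. They are nevertheless allowed in \eqref{reduced}, because the transfer of a stable virtual character is a finite combination of twisted characters \cite[Chapter IV]{MW}.

By the Weyl integration formula, $\operatorname{tr}\pi_v(F_v^H)$ is a positive multiple of $\int_{T_0(\Q_v)}\varphi_v|D_H|^{1/2}\Theta_{\pi_v}$, where $D_H$ is the Weyl discriminant and $\Theta_{\pi_v}$ is the character.

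For $p\in V$ let $\varphi_p$ be the indicator function of the $W_0$-orbit of $\mu_p(p)T_0(\Z_p)$, where $\mu_p$ is a cocharacter in a fixed open chamber for $W_0$. Casselman's theorem \cite{Cas} expresses the character on this set through Jacquet modules. It gives
\[
\operatorname{tr}\pi_p(F_p^H)=\sum_\chi n_\chi(\pi_p)\chi(\mu_p),\qquad n_\chi(\pi_p)\ge0,
\]
a finite sum over quasi-characters of the cocharacter lattice. Some $n_\chi(\pi_p)$ is positive exactly when $\pi_p$ has a non-zero Iwahori-fixed vector. In particular only finitely many $\pi$ contribute to \eqref{reduced}.

At $\infty$, take $\varphi_\infty\ge0$ of integral one and let its support shrink to the identity. As $t\to1$ in the split torus, $|D_H(t)|^{1/2}\Theta_{\pi_\infty}(t)$ tends to a non-negative limit $c(\pi_\infty)$, which is positive if $\pi_\infty$ is generic. This is a theorem of Matumoto; see \cite[Propositions 4.5.1 and 4.8.1]{BP}.

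In the limit, \eqref{reduced} says that a finite combination of quasi-characters with non-negative coefficients vanishes at every $(\mu_p)_{p\in V}$ in a product of open chambers. By linear independence of characters of a semigroup, all the coefficients vanish. However, the restriction of $\phi$ to $\SL_3(\mathbb A_\Q)$ has a cuspidal constituent that is unramified at every prime and generic at $\infty$. This constituent gives a positive coefficient, a contradiction. So the lift exists.

At large $p$ its Satake parameters are those of an isobaric sum $\boxplus_i\Pi_i|\det|^{\sigma_i}$, with $\Pi_i$ unitary cuspidal and $\sigma_i\in\mathbb R$. By unitarity the $|\alpha_{j,p}|$ are $R_p,1,R_p^{-1}$ for some $R_p\ge1$. If some $\sigma_i\ne0$, then $R_p^2\ge p^{|\sigma_i|}$ for all large $p$. This forces $|A(p)|\ge R_p-2\to\infty$, contrary to \eqref{PNT}. Hence $|A(p)|^2-1=\sum_i\lambda_{\Pi_i}(p)$ for large $p$, and \eqref{fourth} follows from \eqref{RS}. \qed

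\section{Proof of Theorem \ref{mult}}\label{sec:mult}

Put $\cP:=\{p:f(p)\ne0\}$, $\delta:=\delta_f(X)$ and $T:=X\delta$. By hypothesis $\delta\to0$. Throughout this section $X$ is taken large after all other parameters have been fixed.

Let $\cM$ be the set of integers that no prime outside $\cP$ divides exactly once. It contains the support of $f$. A \emph{$\cP$-number} is a positive rational composed of primes in $\cP$. For an integral $\cP$-number $a$, we have $an\in\cM$ if and only if $n\in\cM$. A \emph{weight} is a non-negative periodic function on $\Z$ whose period is a $\cP$-number. We write $I_b(x):=(xe^{-b/T},x]$.

\begin{lemma}\label{sieve}
There is an absolute constant $C_0$ such that, for fixed $b,c>0$ and fixed weights $w_1,\dots,w_k$,
\[
\int_{cX}^{ecX}\sum_{\substack{n_1,\dots,n_k\in I_b(x)\cap\cM\\\text{distinct}}}\ \prod_{i=1}^kw_i(n_i)\dm x\le\prod_{i=1}^k(C_0kbc\,\overline{w_i}).
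\]
\end{lemma}

Fix $\eta\in(0,1)$, $B\ge1$ and $\xi\in(1,2]$. For a function $w$ on $\mathbb N$ define
\[
\nu_w(x):=\frac X{\eta x}\sum_{n\in I_\eta(x)\cap\cM}w(n).
\]
For an integral $\cP$-number $a$ we have
\begin{equation}\label{dilate}
\nu_w(x/a)=\nu_{w^{(a)}}(x),\qquad\text{where }w^{(a)}(n):=a1_{a\mid n}w(n/a).
\end{equation}
Let $w$ be a weight and let $\mathcal J=[c'X,c''X]$ with $|\mathcal J|\le3$. Lemma \ref{sieve} gives, with absolute constants,
\begin{equation}\label{moments}
\int_{\mathcal J}\nu_w\dm x\ll\overline w,\qquad
\Big(\int_{\mathcal J}\nu_w^k\dm x\Big)^{1/k}\ll k\Big(\overline w+\frac{\|w\|_\infty}{\eta c'}\Big).
\end{equation}
For the second bound, expand the power and group equal variables. There are at most $\binom kjk^{k-j}$ ways of forming $j$ groups.

Put $J(x):=(x,xe^{B/T}]$. For $X<x\le\xi X$ let $W(x)$ be the word formed by the non-zero values $f(n)$, $n\in J(x)$, in increasing order of $n$. For other $x$ put $W(x):=*$. Let $\Gamma$ be a finite set of $\cP$-numbers lying in some interval $[\gamma_0,4\gamma_0]$. A set $E\subset\mathbb R_+$ is \emph{$\Gamma$-local} if
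\[
E=\{x:\ (W(\gamma x))_{\gamma\in\Gamma}\in\mathcal W\}
\]
for some set $\mathcal W$ not containing $(*,\dots,*)$.

\begin{lemma}\label{main}
For every $\beta\in(0,1)$ there is $\varepsilon>0$, depending only on $\beta$ and $f$, with the following property. Fix $\Gamma$, a squarefree integral $\cP$-number $Q$ and a divisor $a$ of $Q$. Let $u$ be the multiple of $1_{(n,Q)=a}$ with $\overline u=1$. Then, for large $X$, every $\Gamma$-local set $E$ with $|E|\le\varepsilon$ satisfies $\int_E\nu_u\dm x\le\beta$.
\end{lemma}

Let $G(x)\in[-1,1]$ be a fixed function of $W(x)$ that vanishes when $W(x)=*$. Put
\[
\rho(\gamma):=\int_0^\infty\nu_f(x)G(\gamma x)\dm x.
\]

\begin{lemma}\label{decouple}
Let $\beta\in(0,1)$, and let $\mathcal Q\subset\cP$ be a fixed finite set with $\ell(\mathcal Q)$ sufficiently large in terms of $\beta$. Let $\gamma_q$, $q\in\mathcal Q$, be fixed $\cP$-numbers lying in some interval $[\gamma_0,4\gamma_0]$. Then
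\[
\E_{q\in\mathcal Q}|f(q)\rho(q\gamma_q)-\rho(\gamma_q)|\ll\beta.
\]
\end{lemma}

We deduce Theorem \ref{mult} before proving the three lemmas. The first task is to show that $\rho(1)=o(1)$.

By Lemma \ref{nonpret}, $\widehat M(f;X)\to\infty$. Fix $\gamma>0$ and apply Lemma \ref{MR}(ii) at the scale $X/\gamma$, with $\varepsilon=\beta^2$. On the exceptional set use the Cauchy-Schwarz inequality and Lemma \ref{sieve}. This shows that $|\sum_{x<n\le x+h}f(n)|$ has mean $\ll\beta h_0$ over $x\sim X/\gamma$. For small $\gamma$, the interval $I_\eta(x)$ splits into $\asymp\eta/(\gamma h_0)$ intervals of length $h$ and a shorter one, which contains $O(h_0)$ elements of $\cM$ on average. Hence
\[
\rho(\gamma)\ll\beta+\gamma h_0/\eta.
\]
Choose a large $j_0$ such that this is $\ll\beta$ for $\gamma\le2^{1-j_0}$.

Let $\cP_j:=\cP\cap(2^j,2^{j+1}]$, so that $\ell(\cP_j)\asymp1/j$. Let $p_j\in\cP_j$ minimise $|f(p_j)\rho(p_j)-\rho(1)|$. We let $j$ run over $[j_0,j_1]$ with $j_1$ large, and apply Lemma \ref{decouple} twice. First take $\mathcal Q=\bigcup_j\cP_j$ and $\gamma_q=1$. Then take $\mathcal Q=\bigcup_j\cP_{j+j_0}$ and $\gamma_q=p_j/q$ for $q\in\cP_{j+j_0}$. The $p_j$ depend on $X$, but there are only finitely many choices. We obtain
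\[
\sum_j\frac{|f(p_j)\rho(p_j)-\rho(1)|+|\rho(p_j)|}j\ll\beta\sum_j\frac1j.
\]
Thus $\rho(1)\ll\beta$ for large $X$. As $\beta$ is arbitrary, $\rho(1)=o(1)$.

Now let $n_1<n_2<\cdots$ be the support of $f$. Fix $k\ge0$ and $F:\{\pm1\}^k\to[-1,1]$, and put $a_i:=f(n_i)F(f(n_{i+1}),\dots,f(n_{i+k}))$. Let $G(x)$ be the value of $F$ at the first $k$ letters of $W(x)$. If $W(x)=*$ or the word is too short, let $G(x):=0$.

Suppose that $[n_i,n_ie^{\eta/T})\subset(X,\xi X]$. Then $f(n_i)G(x)=a_i$ on this interval, unless $n_{i+1}\le n_ie^{\eta/T}$ or $n_{i+k}>n_ie^{B/T}$. The first alternative occurs $O(\eta T)$ times, by Lemma \ref{sieve} for pairs with $b=2\eta$. The second occurs $O(kT/B+k)$ times, as one sees by summing $\log(n_{i+k}/n_i)$. Hence
\[
\frac1\delta\sum_{X<n_i\le\xi X}\frac{a_i}{n_i}=\rho(1)+O\Big(\eta+\frac kB\Big)+o(1).
\]
Since $\eta$ and $B$ are arbitrary, the left side is $o(1)$ for every $\xi\in(1,2]$. Partial summation, a dyadic decomposition and Lemma \ref{MR}(i) show that the $a_i$ have mean value zero. So every non-empty product of distinct shifts of $\{f(n_i)\}_i$ has mean value zero, which is equivalent to normality. \qed

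\subsection{Proof of Lemma \ref{sieve}}

We may assume that all $\overline{w_i}>0$. Put $H:=\lceil ebc/\delta\rceil+1$, and note that $H\to\infty$. The integral is at most
\begin{equation}\label{tuples}
\frac1{cX}\sum_{\substack{0\le h_1,\dots,h_k<H\\\text{distinct}}}\ \sum_{n\le ecX}\ \prod_i(w_i1_\cM)(n-h_i).
\end{equation}
Let $q_0$ be a large constant, $z:=X^{1/(40k)}$ and $V(y):=\prod_{q\le y,\,q\notin\cP}(1-q^{-1}+q^{-2})$. Let $w_i'$ be the restriction of $w_i$ to the integers that no prime $q\le q_0$ outside $\cP$ divides exactly once. Then $\overline{w_i'}=V(q_0)\overline{w_i}$.

For $q_0<q\le z$ with $q\notin\cP$ we sift out the classes $n$ modulo $q^2$ for which $q\,\|\,n-h_i$ for some $i$. Their proportion is at most $k/q$. It equals $k(q^{-1}-q^{-2})$ unless $q$ divides some $h_i-h_j$ with $i\neq j$.

Apply the fundamental lemma of the sieve \cite[Theorem 6.9]{FI}, in dimension $k$ and with level $X^{1/4}=z^{10k}$, in each class modulo the common period of the $w_i'$. For large $q_0$ the constant in the dimension condition is at most $2$, so the sieve loses only an absolute factor. The sum over $n$ in \eqref{tuples} is therefore
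\[
\ll cX\ \overline{\prod\nolimits_iw_i'(\cdot-h_i)}\ \Big(\frac{V(z)}{V(q_0)}\Big)^k\mathfrak S(\mathbf h)+O(X^{3/4}),\qquad
\mathfrak S(\mathbf h):=\prod_{i<j}\prod_{\substack{q\mid h_i-h_j\\q>q_0}}\Big(1-\frac1q\Big)^{-k},
\]
where only the last constant depends on the fixed parameters. We have
\[
\mathfrak S(\mathbf h)-1\le\sum_{i<j}\bigg(\prod_{\substack{q\mid h_i-h_j\\q>q_0}}\Big(1+\frac{2k^3}q\Big)-1\bigg).
\]
Expanding the product gives $\sum_{\mathbf h}(\mathfrak S(\mathbf h)-1)\ll_kH^k/q_0$. Since $H\to\infty$, the vector $\mathbf h$ is equidistributed to any fixed modulus. So \eqref{tuples} is
\[
\ll(HV(z))^k\Big(\prod_i\overline{w_i}+O_{k,w_1,\dots,w_k}\Big(\frac{(\log q_0)^k}{q_0}\Big)+o(1)\Big).
\]
Mertens' theorem gives $HV(z)\ll kbc$, and the lemma follows for large $q_0$. \qed

\subsection{Proof of Lemma \ref{main}}

We choose large integers $M$ and $U$ depending only on $\beta$ and $f$, and take $\varepsilon:=e^{-M}$. A further parameter $\lambda$ will be large in terms of $\beta,M,U,\eta,B,\Gamma$ and $Q$, and we write $L:=\log\lambda$. All choices below are made from finite lists that do not depend on $X$, so Lemma \ref{sieve} applies to them.

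Suppose that, for arbitrarily large $X$, some $\Gamma$-local set $E$ has $|E|\le e^{-M}$ and $\int_E\nu_u\dm x>\beta$. With $c:=1/(4\gamma_0)$ we have $E\subset[cX,8cX]$.

\medskip
\noindent\emph{Step 1: extracting a chain of prime factors.}
Put $\lambda_j:=\lambda e^{-3j^3}$, and let $r$ be the largest integer with $\lambda_r\ge\lambda^{1/5}$. Then $r\asymp L^{1/3}$ and $\lambda_{r+2}=\lambda^{1/5+o(1)}$ as $\lambda\to\infty$. Define the disjoint sets
\[
\mathcal B_j:=\{p\in\cP:10\lambda_{j+1}<\log p\le\lambda_j\}\quad(0\le j\le r),\qquad
\mathcal B_*:=\{p\in\cP:\lambda^{1/20}<\log p\le\lambda^{1/10}\}.
\]
By admissibility, $\ell(\mathcal B_j)\asymp(j+1)^2$ and $\ell(\mathcal B_*)\asymp L$.

A \emph{random chain} consists of $U$ random primes from $\mathcal B_0$ and one from each of $\mathcal B_1,\dots,\mathcal B_r$, all independent. Let $h$ be their product and put $w_\lambda(n):=\E\,h1_{h\mid n}$. Then $\overline{w_\lambda}=1$. If $h'$ is an independent copy of $h$, then
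\[
\overline{w_\lambda^2}=\E\gcd(h,h')\ll_U\prod_{j\ge1}\Big(1+\frac1{\ell(\mathcal B_j)}\Big)\ll1.
\]

Form $\cR\subset\mathcal B_*$ by keeping each prime independently with probability $L^{-1/2}$. Condition on $\ell(\cR)$ being within a factor two of its mean, an event of probability at least $1/2$. Let $v_\cR$ be the multiple of $1_{\Omega_\cR(n)=0}$ with mean one. Then
\[
\overline{(\E v_\cR)^2}\le4\prod_{p\in\mathcal B_*}\Big(1+\frac1{L(p-1)}\Big)\ll1.
\]

So the weights $w_\lambda\,\E v_\cR$ have mean one and mean square $O_U(1)$. For a rapidly increasing sequence of values of $\lambda$, their periods are coprime to each other and to $Q$. The average $w$ of sufficiently many of them therefore has $\overline{u|w-1|}$ as small as we please. By \eqref{moments} we can fix one of these $\lambda$ and a set $\cR$ such that
\[
\kappa:=\ell(\cR)\asymp\sqrt L\qquad\text{and}\qquad\int_E\nu_{uv_\cR w_\lambda}\dm x\ge\beta/2.
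\]

Call $n$ \emph{typical} if $\kappa/2\le\Omega_\cR(n)\le2\kappa$. The other integers form a periodic set of density $\ll1/\kappa$. Let $f'$ equal $f$ on typical integers and $0$ elsewhere. Define $W'$ and $E'$ from $f'$ exactly as $W$ and $E$ were defined from $f$.

If $x\in E\triangle E'$, then some $J(\gamma x)$ contains an atypical $n'\in\cM$. Write $\gamma=a_1/a_2$ in lowest terms. For $n\in I_\eta(x)\cap\cM$, the integers $a_1n\in I_\eta(a_1x)$ and $a_2n'\in J(a_1x)$ are distinct elements of $\cM$. So Lemma \ref{sieve}, with $k=1$ and $k=2$, bounds both $|E\triangle E'|$ and $\int_{E\triangle E'}\nu_{uv_\cR w_\lambda}\dm x$ by $O_{\eta,B,\Gamma}(1/\kappa)$. Using \eqref{dilate}, we obtain
\begin{equation}\label{chain}
|E'|\le2e^{-M},\qquad\E\int\nu_{uv_\cR}(x)1_{E'}(hx)\dm x\ge\beta/3.
\end{equation}

\medskip
\noindent\emph{Step 2: a tree of chains.}
Partition each $\mathcal B_j$ into \emph{cells} according to the value of $\lfloor\lambda^{10}\log p\rfloor$. Each cell $C$ has $\ell(C)\le2\lambda^{-10}$. Call it \emph{thin} if $\ell(C)<\lambda^{-12}$. A random chain meets a thin cell with probability $\ll(U+r)/\lambda$.

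A \emph{node of depth $j$} consists of an integer $\tau$, a $U$-tuple of cells of $\mathcal B_0$, and one cell from each of $\mathcal B_1,\dots,\mathcal B_j$. Its \emph{children} are obtained by adding a cell of $\mathcal B_{j+1}$. Nodes of depth $r$ are \emph{leaves}. We measure sets of nodes by counting measure in $\tau$, times the probability that the random chain falls in the given cells.

Put $\mathcal J_\tau:=(cXe^{-\tau-1},cXe^{-\tau}]$. The \emph{value} of a leaf is the expectation of
\[
\int_{\mathcal J_\tau}\nu_{uv_\cR}(x)1_{E'}(hx)\dm x,
\]
given that the chain falls in its cells. The value is $O(1)$, and it vanishes unless $h\asymp e^\tau$. For given cells it is non-zero for at most four $\tau$. Call a leaf \emph{rich} if it has no thin cell and its value is at least $\beta/24$. By \eqref{chain} the rich leaves have measure $\gg\beta$.

For a small constant $c_1=c_1(\beta)$ set
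\[
\theta_r:=\frac{c_1}{\lambda_r},\qquad\theta_j:=\frac{c_1\lambda_{j+2}}{j^2\lambda_j}\quad(1\le j<r).
\]
Recursively, call a node of depth $j-1$ \emph{rich} if a random child of it is rich with probability at least $\theta_j$.

We make two observations. Given the cells of a node of depth $j-1$, only $O(\lambda_j)$ values of $\tau$ allow a rich leaf below it. Given a node of depth $j<r$, a random leaf below it is rich with probability $\ll1/\lambda_{j+2}$. Indeed, once the other primes are chosen, the logarithm of the prime in $\mathcal B_{j+1}$ is confined to an interval of bounded length.

Consider the rich leaves whose ancestor at depth $j$ is rich while the ancestor at depth $j-1$ is not. By these observations their measure is $\ll c_1/j^2$ for $j<r$, and $\ll c_1$ for $j=r$. So for small $c_1$ the rich leaves with a rich ancestor at depth $0$ have measure $\gg\beta$. By the second observation, the rich nodes of depth $0$ have measure $\gg\beta\lambda_2\gg\beta\lambda$.

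Now take $U+1$ independent random cells of $\mathcal B_0$. For each $\tau$, omitting one cell gives $U+1$ nodes of depth $0$. The expected number of rich nodes arising in this way, summed over $\tau$, is $\gg\beta\lambda U$. For given cells only $O(\lambda)$ values of $\tau$ contribute, and repeated cells have probability $O(U^2\lambda^{-10})$. Hence we can fix $\tau$ and a set $\cI_0$ of $U+1$ distinct cells for which
\begin{equation}\label{roots}
t_0\gg\beta U
\end{equation}
of these nodes are rich. We call them the \emph{roots}.

Define integers $M_r:=M$ and, for $j=r,\dots,1$,
\[
t_j:=\min\big(M_j,\lfloor\lambda_{j+1}/M_j\rfloor\big),\qquad M_{j-1}:=t_jM_j.
\]
By induction,
\begin{equation}\label{Mj}
2M_j\le M_{j-1}\le\min(M_j^2,\lambda_{j+1}),\qquad M_j\ge\min\big(2^{2^{r-j}},\lambda_{j+2}/2\big).
\end{equation}
Thus $M_j\asymp\lambda_{j+2}$ for $j\le r-3\log L$. In particular $M_0\asymp\lambda$.

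We grow a tree from the roots by giving each node of depth $j-1$ exactly $t_j$ rich children, while using few cells in total. There are $s_j:=t_0\cdots t_{j-1}$ such nodes. By a union bound, some $O(\theta_j^{-1}\log(2s_j))$ cells provide a rich child for each of them. Repeat this $t_j$ times, avoiding the cells already used. This is possible because fewer than $\lambda$ cells are ever used, by \eqref{cost} below, and these have total probability less than $\theta_j/2$.

Let $\cI_j$ be the set of cells of $\mathcal B_j$ occurring in the tree, so that $\#\cI_j\ll t_j\theta_j^{-1}\log(2s_j)$. For $j\le r-3\log L$ this is $\ll_\beta e^{O(j^2)}\log U$. For the other $j$, each of $t_j$, $\theta_j^{-1}$ and $\lambda_j$ is at most $\lambda^{1/5+o(1)}$. Therefore
\begin{equation}\label{cost}
\sum_{j=1}^r\lambda_j\,\#\cI_j\ll_\beta\lambda\log U.
\end{equation}
Put $\cI:=\bigcup_{j\ge0}\cI_j$. It has fewer than $\lambda$ cells, and none is thin. From now on ``node'' means a node of this tree.

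\medskip
\noindent\emph{Step 3: making the event much rarer.}
Choose a random prime $p_C$ in each $C\in\cI$, independently, and identify this choice with the product $\sigma:=\prod_Cp_C$. For a node $\n$ let $h_\n$ be the product of $p_C$ over the cells of $\n$.

Let $u^*$ be the restriction of $uv_\cR$ to the integers with no prime factor in any cell of $\cI$, and put $\nu^*:=\nu_{u^*}$. Then $\overline{uv_\cR-u^*}\le2\lambda^{-9}$ and $\|u^*\|_\infty\le Qe^{O(\sqrt L)}$. So replacing $\nu_{uv_\cR}$ by $\nu^*$ changes the value of a leaf by $O(\lambda^{-9})$. In particular $Z:=\int_{\mathcal J_\tau}\nu^*\dm x$ satisfies $\beta\ll Z\ll1$.

Let $\mu$ be the probability measure on pairs $(x,\sigma)$ under which $x$ has law $Z^{-1}1_{\mathcal J_\tau}\nu^*\dm x$ and is independent of $\sigma$. There is $\beta_1\gg\beta$ such that $\mu(xh_\n\in E')\ge\beta_1$ for every leaf $\n$.

For $F(x,\sigma)\ge0$ and $C\in\cI$ put
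\[
\|F\|:=\E_\sigma\int_0^\infty F(x,\sigma)\dm x,\qquad
(\mathsf E_CF)(x,\sigma):=\E_{p'\in C}F\Big(\frac{xp_C}{p'},\frac{\sigma p'}{p_C}\Big).
\]
In the coordinates $(y,\sigma)$ with $y:=x\sigma$, the operator $\mathsf E_C$ simply averages over $p_C$. Hence $\|\mathsf E_CF\|=\|F\|$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $\n$ be a node and $C\in\cI_j$. Assume either that $j\ge1$ and $(\n,C)$ is a child of $\n$, or that $j=0$ and $\n$ is the root omitting $C$. Let $F$ depend only on $xh_\n$ and on the primes in cells other than $C$ and those of $\n$. Suppose that $\|F\|\le1$ and $0\le F\le e^k$ for an integer $k\in[M,\lambda_{j+1}]$. Then}
\[
\int\log(1+\mathsf E_CF)\,\mathrm d\mu\le2\log k.
\]

\smallskip
\noindent\emph{Proof of the claim.}
By Jensen's inequality, and since $M$ is large in terms of $\beta$, it suffices to show that $\int\mathsf E_CF\,\mathrm d\mu\ll_\beta k$. Let $F_0(xh_\n)$ be the average of $F$ over its other variables. Then $F_0\le e^k$, $\int F_0\dm v\le1$, and
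\[
\int\mathsf E_CF\,\mathrm d\mu=\frac1Z\,\E_{h_\n}\E_{p,p'\in C}\int_{\mathcal J_\tau}\nu^*(x)F_0\Big(\frac{xh_\n p}{p'}\Big)\dm x.
\]
The terms with $p=p'$ contribute at most $e^k\lambda^{12}e^{-10\lambda_{j+1}}\le1$.

In the other terms put $v:=xh_\n p/p'$, which lies in an interval $\mathcal J$ with $|\mathcal J|\le2$. Let $\Pi$ be the product of all the primes in $C$. By \eqref{dilate}, these terms contribute at most
\[
\frac1Z\int_{\mathcal J}F_0(v)\nu_w(\Pi v)\dm v,\qquad\text{where }w:=\E\,1_{p\ne p'}(u^*)^{(h_\n p\Pi/p')}.
\]
Here $\overline w\le1$. The weights being averaged have disjoint supports, by the definition of $u^*$. So with $P:=\min C>e^{10\lambda_{j+1}}$ we have
\[
\|w\|_\infty\le\|u^*\|_\infty\,\Pi P^{-2}\lambda^{12(U+r+2)}.
\]
There is a leaf below $(\n,C)$, or below $\n$ if $j=0$. This gives $xh_\n p\gg cXe^{-2\lambda_{j+1}}$, and so $\Pi v\ge c'X$ with $c'\gg c\,\Pi P^{-1}e^{-2\lambda_{j+1}}$. As $\lambda_{j+1}\ge\lambda^{1/6}$, it follows that $\|w\|_\infty\le\eta c'$.

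By \eqref{moments}, the $L^k(\mathcal J)$-norm of $\nu_w(\Pi v)$ is $O(k)$. The $L^{k/(k-1)}$-norm of $F_0$ is at most $e$. H\"older's inequality now proves the claim.

\smallskip
We next attach to each node $\n$ of depth $j$ a function $\Phi_\n$ with $0\le\Phi_\n\le e^{M_j}$ and $\|\Phi_\n\|\le1$. It will depend only on $xh_\n$ and on the $p_C$ with $C\in\cI_{j+1}\cup\dots\cup\cI_r$. For a leaf put
\[
\Phi_\n:=\psi(xh_\n),\qquad\text{where }\psi:=\tfrac14e^M1_{E'}+\tfrac1{40}1_{[cX/100,\,100cX]}.
\]
Then $\|\Phi_\n\|\le1$ by \eqref{chain}, and $\int\log\Phi_\n\,\mathrm d\mu\ge\beta_1M-\log40$.

If $\n$ has depth $j-1$ and children $\n_i=(\n,C_i)$ for $1\le i\le t_j$, define
\[
F_1:=\Phi_{\n_1},\qquad F_i:=\frac{\Phi_{\n_i}F_{i-1}}{1+\mathsf E_{C_i}F_{i-1}},\qquad\Phi_\n:=F_{t_j}.
\]
By induction $F_i\le e^{iM_j}$, and $F_i$ depends only on $xh_\n$, on $p_{C_1},\dots,p_{C_i}$, and on the primes from $\cI_{j+1},\dots,\cI_r$. For fixed $y$, neither $\Phi_{\n_i}$ nor the denominator depends on $p_{C_i}$. Hence $\mathsf E_{C_i}F_i\le\Phi_{\n_i}$, and so $\|F_i\|\le1$. The claim, with $k=M_{j-1}$, gives
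\[
\frac1{M_{j-1}}\int\log\Phi_\n\,\mathrm d\mu\ge\min_i\frac1{M_j}\int\log\Phi_{\n_i}\,\mathrm d\mu-\frac{2\log M_{j-1}}{M_j}.
\]
By \eqref{Mj} the losses sum to $O(M^{-1}\log M)$. So, for $M$ large in terms of $\beta$, every root satisfies $\int\log\Phi_\n\,\mathrm d\mu\ge\beta_1M_0/2$.

Finally let $C(\n)\in\cI_0$ be the cell omitted by the root $\n$, and set
\[
\Phi:=\prod_{\n\text{ a root}}\frac{\Phi_\n}{1+\mathsf E_{C(\n)}\Phi_\n}.
\]
For fixed $y$, the only prime from $\cI_0$ on which $\Phi_\n$ depends is $p_{C(\n)}$. Averaging over these primes turns $\Phi$ into a product of factors $D_\n/(1+D_\n)$ with $\|D_\n\|\le1$. Thus $\|\Phi\|\le1$. The claim with $j=0$ and $k=M_0$ gives $\int\log\Phi\,\mathrm d\mu\ge\beta_1t_0M_0/3$, while $\log\Phi\le t_0M_0$. Hence $\mu(\Phi\ge e^\Delta)\ge\beta_1/6$, where by \eqref{roots}
\begin{equation}\label{gain}
\Delta:=\beta_1t_0M_0/6\gg_\beta U\lambda.
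\end{equation}
Put $\mathcal S_y:=\{\sigma:\Phi(y/\sigma,\sigma)\ge e^\Delta\}$. We have shown that
\begin{equation}\label{rare}
\int_0^\infty\mathbb P(\sigma\in\mathcal S_y)\dm y\le e^{-\Delta},\qquad
\E_\sigma\int_{\sigma\mathcal J_\tau}1_{\mathcal S_y}(\sigma)\nu^*(y/\sigma)\dm y\gg_\beta1.
\end{equation}

Let $\cD$ be the set of all integers $\sigma/h_\n$, where $\n$ is a leaf and $\sigma$ is arbitrary. Every operation above keeps $y$ fixed, so $\mathcal S_y$ is determined by the values $\psi(y/d)$, $d\in\cD$. Since $h_\n\asymp e^\tau$ for every leaf, there is $D$ with $d\asymp D$ for all $d\in\cD$. Each $d$ contains exactly one prime from $\mathcal B_0$, and there are at most $(U+1)\lambda$ leaves. With $\Lambda:=\prod_{C\in\cI}\ell(C)$, we deduce from \eqref{cost} and the absence of thin cells that
\begin{equation}\label{Dsize}
\log D\ll_\beta\lambda\log U,\qquad e^{\lambda_1}\le\#\cD\ll D\ell(\cD)\le D\Lambda\exp(O(L^{4/3})).
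\end{equation}

\medskip
\noindent\emph{Step 4: the union bound.}
Let $s:=\lfloor\lambda^{1/2}\rfloor$. The products of $s$ primes from $\cR$, with repetitions allowed, are at most $\exp(\lambda^{3/5})$. Their reciprocal sum is at least $\kappa^s/s!$. So those in a suitable interval $(H,2H]$ form a set $\cH$ with $\ell(\cH)\ge\kappa^s/(\lambda s!)$.

Put $s':=s+\lceil\kappa/2\rceil$. By Rankin's trick and Stirling's formula, the integers with $\Omega_\cR(n)\ge s'$ have density at most
\begin{equation}\label{many}
\Big(\frac\kappa{s'}\Big)^{s'}\prod_{p\in\cR}\Big(1-\frac{s'}{\kappa p}\Big)^{-1}\le2\Big(\frac{e\kappa}{s'}\Big)^{s'}\le\lambda^2\ell(\cH)\Big(\frac\kappa s\Big)^{\kappa/2}\le\ell(\cH)\exp(-c_2L^{3/2})
\end{equation}
for some $c_2>0$. Set $K_0:=DH\Lambda\ell(\cH)$ and $K:=\lfloor K_0/\lambda\rfloor$. By \eqref{Dsize},
\begin{equation}\label{Ksize}
\#\cD\,\#\cH\le K_0\exp(O(L^{4/3})),\qquad K\ge e^{\lambda_1/2},\qquad\log K_0\ll_\beta\lambda\log U.
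\end{equation}

Let $z$ range over an interval $\mathcal Z$ with $|\mathcal Z|\le3$ that contains $b\sigma\mathcal J_\tau$ for all $b\in\cH$ and all $\sigma$. Then $z\asymp cXDH$. Put
\[
\mathcal A_z:=\{b\sigma:\ b\in\cH,\ \sigma\in\mathcal S_{z/b}\},
\]
and let $V(z)$ be the number of $n\in I_\eta(z)\cap\cM$ divisible by an element of $\mathcal A_z$. We establish three facts.

\smallskip
(a) \emph{Outside a set of measure $e^{-\Delta/2}$ we have $\ell(\mathcal A_z)\le\Lambda\ell(\cH)e^{-\Delta/2}$.} This follows from the first part of \eqref{rare} and Markov's inequality.

\smallskip
(b) \emph{We have $V(z)\ge K$ on a set of measure $\gg_\beta1$.} Consider
\[
R(z):=\E_{b\in\cH}\E_\sigma1_{\mathcal S_{z/b}}(\sigma)\,\nu^*\Big(\frac z{b\sigma}\Big).
\]
By \eqref{rare}, $\int_{\mathcal Z}R\dm z\gg_\beta1$. Also $R\le\nu_w$ with $w:=\E_{b,\sigma}(u^*)^{(b\sigma)}$. These weights have disjoint supports, because $u^*$ vanishes on multiples of the primes in $\cR$ and in the cells. Hence $\|w\|_\infty\le\|u^*\|_\infty/(\Lambda\ell(\cH))$, and
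\[
R(z)\ll\frac{\|u^*\|_\infty}{\eta cK_0}V(z).
\]
Moreover \eqref{moments} gives $\int_{\mathcal Z}R^2\dm z\ll1$. So $R\gg_\beta1$ on a set of measure $\gg_\beta1$, and there $V(z)\ge K$.

\smallskip
(c) \emph{Outside a set of measure $O(1/\lambda)$, the set $\mathcal A_z$ takes at most $e^K$ values.} For each $\gamma\in\Gamma$ and $d\in\cD$, list in increasing order the integers $n\in J(\gamma z/d)\cap\cM$ with $s'\le\Omega_\cR(n)\le s+2\kappa$. Let $n_\cR$ be the largest divisor of $n$ composed of primes in $\cR$. For each listed $n$ record only $(\gamma,d,n_\cR,f(n/n_\cR))$.

If $b\in\cH$ and $n'\in J(\gamma z/(bd))$ has $f'(n')\ne0$, then $n=bn'$ is listed, and $f'(n')=f(n_\cR/b)f(n/n_\cR)$. Conversely, each listed multiple of $b$ comes from a typical $n'$ in that interval. So the records determine all the words $W'(\gamma z/(bd))$ and all the values $\psi(z/(bd))$, apart from the cut-offs in the definitions of $W'$ and $\psi$. These cut-offs split $\mathcal Z$ into $O(\#\Gamma\,\#\cD\,\#\cH)$ intervals, which is fewer than $e^{\lambda^2}$. On each of them the records determine $\mathcal A_z$.

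Since $\gamma z/d\asymp XH$, Lemma \ref{sieve}, \eqref{many} and \eqref{Ksize} show that the mean number of records is
\[
\ll B\,\#\Gamma\,\#\cD\,H\ell(\cH)\exp(-c_2L^{3/2})\le K\lambda^{-4}.
\]
So there are at most $K\lambda^{-3}$ records outside a set of measure $O(1/\lambda)$. Each record takes at most $e^{\lambda^2}$ values, and (c) follows.

\smallskip
Fix one of the values $\mathcal A$ in (c) that satisfies the bound in (a). Apply Lemma \ref{sieve} with $k=K$, each weight being the indicator function of the multiples of elements of $\mathcal A$. The set of $z\in\mathcal Z$ for which $I_\eta(z)\cap\cM$ contains $K$ such multiples has measure
\[
\ll\frac1{K!}\big(O(K\eta cK_0e^{-\Delta/2})\big)^K\le\big(O(\eta cK_0e^{-\Delta/2})\big)^K.
\]
By \eqref{gain} we have $\Delta\gg_\beta U\lambda$, whereas $\log K_0\ll_\beta\lambda\log U$ by \eqref{Ksize}. So for $U$ large in terms of $\beta$, this measure is at most $e^{-2K}$. Summing over $\mathcal A$, we find that $V(z)\ge K$ only on a set of measure at most $e^{-K}+e^{-\Delta/2}+O(1/\lambda)$. For large $\lambda$ this contradicts (b). \qed

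\subsection{Proof of Lemma \ref{decouple}}

Write $\ell:=\ell(\mathcal Q)$ and $Q:=\prod_{q\in\mathcal Q}q$. Let $c_q=\pm1$ be the sign of $f(q)\rho(q\gamma_q)-\rho(\gamma_q)$. We have $f(qn)=f(q)f(n)$ unless $q\mid n$. So \eqref{dilate} and \eqref{moments} give
\[
\int\nu_{f1_{q\mid\cdot}}(x)G(\gamma_qx)\dm x=\frac{f(q)}q\rho(q\gamma_q)+O(q^{-2}).
\]
For $a\mid Q$ let $\pi_a$ be the density of the integers with $(n,Q)=a$, and put
\[
u_a(n):=\frac{1_{(n,Q)=a}}{\pi_a},\qquad\Psi_a(x):=\sum_{q\in\mathcal Q}c_q\Big(1_{q\mid a}-\frac1q\Big)G(\gamma_qx).
\]
Splitting the integers according to the value of $(n,Q)$, we obtain
\begin{equation}\label{split}
\sum_{q\in\mathcal Q}\frac{|f(q)\rho(q\gamma_q)-\rho(\gamma_q)|}q\le\sum_{a\mid Q}\pi_a\int\nu_{u_a}|\Psi_a|\dm x+O(1).
\end{equation}

Under the probabilities $\pi_a$ the events $q\mid a$ are independent, with probabilities $1/q$. Hence $\sum_a\pi_a\int\Psi_a^2\dm x\le3\ell$. Also $|\Psi_a|\le\Omega_{\mathcal Q}(a)+\ell$.

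Let $\varepsilon=\varepsilon(\beta)$ be as in Lemma \ref{main}. Suppose that $\Omega_{\mathcal Q}(a)\le2\ell$ and $\int\Psi_a^2\dm x\le\varepsilon\beta^2\ell^2$. Then $\{x:|\Psi_a(x)|>\beta\ell\}$ is $\Gamma$-local for $\Gamma=\{\gamma_q:q\in\mathcal Q\}$, and it has measure at most $\varepsilon$. Lemma \ref{main} and \eqref{moments} give $\int\nu_{u_a}|\Psi_a|\dm x\ll\beta\ell$.

The remaining $a$ have total probability $O_\beta(1/\ell)$. By \eqref{moments} and the Cauchy-Schwarz inequality they contribute $O_\beta(\sqrt\ell)$ to \eqref{split}. So \eqref{split} is $\ll\beta\ell$ once $\ell$ is large in terms of $\beta$. \qed

\begin{thebibliography}{99}

\bibitem{Ar1} J. Arthur, \emph{A stable trace formula III. Proof of the main theorems}, Ann. of Math. 158 (2003).

\bibitem{Ar2} J. Arthur, \emph{The Endoscopic Classification of Representations}, AMS Colloq. Publ. 61, 2013.

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple Algebras, Base Change, and the Advanced Theory of the Trace Formula}, Ann. of Math. Stud. 120, 1989.

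\bibitem{BP} R. Beuzart-Plessis, \emph{A local trace formula for the Gan-Gross-Prasad conjecture for unitary groups: the Archimedean case}, Ast\'erisque 418 (2020).

\bibitem{Cas} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, AMS Colloq. Publ. 57, 2010.

\bibitem{Gan} W. T. Gan, \emph{Triality and adjoint lifting for $\GL_3$}, preprint, 2025.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{HKLW} T. A. Hulse, C. I. Kuan, D. Lowry-Duda and A. Walker, \emph{Sign changes of coefficients and sums of coefficients of $L$-functions}, J. Number Theory 177 (2017).

\bibitem{J1} J. J\"a\"asaari, \emph{On signs of Fourier coefficients of Hecke-Maass cusp forms on $\GL_3$}, arXiv:2204.06261.

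\bibitem{J2} J. J\"a\"asaari, \emph{On the number of Hecke eigenvalues of the same sign on $\GL_n$}, arXiv:2609.10446.

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with appendices by D. Ramakrishnan and by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).

\bibitem{KSh} H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. 112 (2002).

\bibitem{KS} R. Kottwitz and D. Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).

\bibitem{LLW} Y.-K. Lau, J. Liu and J. Wu, \emph{Local behavior of arithmetical functions with applications to automorphic $L$-functions}, Int. Math. Res. Not. (2017).

\bibitem{LNW} D. Lesesvre, M. H. Ng and Y. Wang, \emph{On signs of coefficients of $L$-functions}, arXiv:2603.03029.

\bibitem{MR1} K. Matom\"aki and M. Radziwi{\l\l}, \emph{Sign changes of Hecke eigenvalues}, Geom. Funct. Anal. 25 (2015).

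\bibitem{MR2} K. Matom\"aki and M. Radziwi{\l\l}, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, Birkh\"auser, 2016.

\bibitem{Nis} N. Nisan, \emph{Pseudorandom generators for space-bounded computation}, Combinatorica 12 (1992).

\bibitem{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, September 2026, github.com/openai/math.

\bibitem{Ram1} D. Ramakrishnan, \emph{Modularity of the Rankin-Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem{Ram2} D. Ramakrishnan, \emph{An exercise concerning the selfdual cusp forms on $\GL(3)$}, Indian J. Pure Appl. Math. 45 (2014).

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. 81 (1996).

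\bibitem{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).

\end{thebibliography}

\end{document}
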